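\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short derivation of the Vortex-Wave equation with one vortex from the Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bjorland proved that planar Euler flows made of an ambient vorticity in $L^1\cap L^\infty$ and one shrinking blob converge, along a subsequence, to a weak solution of the Vortex-Wave equation in primitive variables. We give a short proof of this theorem from Yudovich's theorem and elementary estimates. The limit is taken only in the transport equation for the ambient vorticity, which is linear in the velocity of the blob, and a single moment controls that velocity. The argument needs no assumption on the profile of the blob or on its rate of concentration. It also gives locally uniform convergence of the ambient velocity and the differential equation for the path of the vortex.
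\end{abstract}

\section{Introduction}

The vorticity $w$ and velocity $v$ of an ideal incompressible fluid in the plane obey the Euler equation
\begin{align}
\partial_t w+v\cdot\nabla w=0,\qquad v=K\ast w,\qquad w(\cdot,0)=w_0,\label{euler}
\end{align}
where $x^\perp=(-x_2,x_1)$ and
\begin{align}
K(x)=\frac{x^\perp}{2\pi|x|^2}=\nabla^\perp\frac{\log|x|}{2\pi}\notag
\end{align}
is the Biot-Savart kernel. This kernel is odd and divergence free, and its curl is the Dirac mass at the origin. We fix an arbitrary $T>0$. The only result on (\ref{euler}) that we use is Yudovich's theorem \cite{Y} in its Lagrangian form, see \cite[Ch.~8]{MB} and \cite[Ch.~2]{MPbook}.

\begin{theorem}\label{yudovich}
For $w_0\in L^1\cap L^\infty(\R^2)$, equation (\ref{euler}) has exactly one weak solution $w\in L^\infty([0,T];L^1\cap L^\infty(\R^2))$. Its velocity is bounded and continuous on $\R^2\times[0,T]$. The flow given by $\partial_tX_t(a)=v(X_t(a),t)$, $X_0(a)=a$, consists of measure preserving homeomorphisms, and $w(\cdot,t)=w_0\circ X_t^{-1}$.
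\end{theorem}

Marchioro and Pulvirenti \cite{MP91} proposed the Vortex-Wave system to describe point vortices immersed in an ambient vorticity $\omega$. For one vortex of unit strength at $z(t)$ it reads
\begin{align}
&\partial_t\omega+(u+h)\cdot\nabla\omega=0,&&\dot z(t)=u(z(t),t),\label{vw}\\
&u=K\ast\omega,&&h(x,t)=K(x-z(t)),\notag
\end{align}
with data $\omega_0\in L^1\cap L^\infty(\R^2)$ and $z_0\in\R^2$. They asked whether solutions are unique, and whether they are limits of Euler flows with concentrating blobs. For uniqueness see \cite{LM} and \cite{Meyer}. Without ambient vorticity the second question is treated in \cite{MP83}, \cite{MP93} and \cite{CS}, and \cite{MP93} also examines localization for the Vortex-Wave system. For one blob and an arbitrary $\omega_0$, which may overlap the blob, it was answered by Bjorland \cite[Theorem~1.4]{B}. Our purpose is to give a simpler proof of his theorem.

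Consider (\ref{euler}) with data $w_0^\epsilon=\omega_0+\delta_0^\epsilon$.

\begin{flushleft}
{\bf Assumption:}\\
Each $\delta_0^\epsilon$ is a bounded nonnegative function with finite second moment, and
\begin{align}
\int\delta_0^\epsilon\,dx=1,\qquad \lim_{\epsilon\to0}\int|x-z_0|^2\delta_0^\epsilon(x)\,dx=0.\label{assumption}
\end{align}
\end{flushleft}

Integrals without a domain are over $\R^2$. The blobs of \cite{B} satisfy this assumption. They are patches $\epsilon^{-2}\chi_{\Lambda^\epsilon}$ of unit mass which converge to the Dirac mass at $z_0$ against bounded continuous functions, and whose moment $I_\epsilon=\int|x-M_\epsilon|^2\delta_0^\epsilon\,dx$ about the center $M_\epsilon=\int x\,\delta_0^\epsilon\,dx$ is $O(\epsilon^2)$. For such blobs
\begin{align}
\min(1,|M_\epsilon-z_0|)\leq\int\min(1,|x-z_0|)\,\delta_0^\epsilon\,dx+I_\epsilon^{1/2}\to0,\notag
\end{align}
so the moment in (\ref{assumption}), which equals $I_\epsilon+|M_\epsilon-z_0|^2$, tends to zero.

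Let $w^\epsilon$, $v^\epsilon$ and $X^\epsilon_t$ be given by Theorem \ref{yudovich}. As in \cite{B}, we transport the two parts of the data by $v^\epsilon$:
\begin{align}
\omega^\epsilon(\cdot,t)&=\omega_0\circ(X_t^\epsilon)^{-1},&u^\epsilon&=K\ast\omega^\epsilon,\notag\\
\delta^\epsilon(\cdot,t)&=\delta^\epsilon_0\circ(X_t^\epsilon)^{-1},&h^\epsilon&=K\ast\delta^\epsilon.\notag
\end{align}
Then $w^\epsilon=\omega^\epsilon+\delta^\epsilon$ and $v^\epsilon=u^\epsilon+h^\epsilon$. Throughout we write
\begin{align}
\|f\|=\|f\|_{L^1(\R^2)}+\|f\|_{L^\infty(\R^2)},\qquad A=\|\omega_0\|.\notag
\end{align}
Since the flow preserves measure, $\|\omega^\epsilon(t)\|=A$ and $\delta^\epsilon(t)$ is a probability density for every $t$. The following bounds are proved in Section \ref{candidate}.

\begin{lemma}\label{approx}
For all $x,y\in\R^2$, $s,t\in[0,T]$, $\eta\in(0,1]$ and $g\in C_c^\infty(\R^2)$:
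\begin{itemize}
\item[(i)] $|u^\epsilon(x,t)|\leq A$.
\item[(ii)] $|u^\epsilon(x,t)-u^\epsilon(y,t)|\leq A\left(3\eta+|x-y|\log\frac e\eta\right)$.
\item[(iii)] $\left|\int g\,u^\epsilon(t)\,dx-\int g\,u^\epsilon(s)\,dx\right|\leq A(A+1)\|\nabla g\|\,|t-s|$.
\end{itemize}
Moreover, the family $u^\epsilon$ is equicontinuous on $\R^2\times[0,T]$.
\end{lemma}

Taking $\eta=|x-y|\leq1$ in (ii) shows that $u^\epsilon$ is log-Lipschitz in space. Hence there is a unique $C^1$ path with
\begin{align}
z^\epsilon(t)=z_0+\int_0^tu^\epsilon(z^\epsilon(s),s)\,ds.\label{zeps}
\end{align}

The notion of solution is that of \cite[Definition~1.3]{B}. We use the notation $\nabla\Phi:a\otimes b=\sum_{i,j}\partial_i\Phi_j\,a_ib_j$.

\begin{definition}\label{weakdef}
Let $z$ be a continuous path, let $u\in L^\infty([0,T];L^2_{loc}(\R^2))$, and put $h(x,t)=K(x-z(t))$. The pair $(u,z)$ is a weak solution of the Vortex-Wave equation in primitive variables, with initial velocity $u_0$, if:
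\begin{itemize}
\item[(i)] $\nabla\cdot u=0$ as a distribution.
\item[(ii)] For every smooth divergence free field $\Phi$ on $\R^2\times[0,T]$ whose support is compact and misses $\{(z(t),t):t\in[0,T]\}$,
\begin{multline}
\int_0^T\!\!\int\Phi_t\cdot(u+h)+\nabla\Phi:(u\otimes u+h\otimes u+u\otimes h)\,dx\,dt\\
=\left[\int\Phi\cdot(u+h)\,dx\right]_{t=0}^{t=T}.\label{weak}
\end{multline}
\item[(iii)] $u(0)=u_0$, and there is $L>0$ such that $t\mapsto\rho u(t)$ is Lipschitz from $[0,T]$ to $H^{-L}(\R^2)$ for every $\rho\in C_c^\infty(\R^2)$.
\end{itemize}
\end{definition}

In \cite{B} the right hand side of (\ref{weak}) is zero, so there $\Phi$ must be understood to vanish at $t=0$ and $t=T$. (Otherwise the stationary vortex $u=0$, $z\equiv z_0$ would fail for $\Phi=t\nabla^\perp\psi(x)$ with $\psi\in C_c^\infty$ equal to $1$ near $z_0$.) Identity (\ref{weak}) includes that case.

\begin{theorem}\label{main}
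Let $\omega_0\in L^1\cap L^\infty(\R^2)$ and assume (\ref{assumption}). Every sequence $\epsilon\to0$ has a subsequence along which, for all $R>0$,
\begin{align}
\sup_{B_R\times[0,T]}|u^\epsilon-u|\to0,\qquad\sup_{[0,T]}|z^\epsilon-z|\to0,\notag
\end{align}
where $u$ is bounded and continuous and $z$ is $C^1$. In particular $u^\epsilon\to u$ in $L^1(B_R\times[0,T])$ and in $L^2(B_R\times[0,T])$. The pair $(u,z)$ satisfies Definition \ref{weakdef} with $u_0=K\ast\omega_0$. In addition, $\omega=\curl u$ and $z$ solve (\ref{vw}) with data $(\omega_0,z_0)$, the transport equation holding weakly on the whole plane.
\end{theorem}

The delicate term in \cite{B} is $h^\epsilon\otimes h^\epsilon$. It is handled there by an $L^p$ bound, $p>2$, for $h^\epsilon$ away from the vortex, and this is where the patch profile and the rate $I_\epsilon=O(\epsilon^2)$ are needed. We never estimate this term. The equation for $\omega^\epsilon$ contains $h^\epsilon$ only in a product with a bounded function, so convergence of $h^\epsilon$ in $L^1_{loc}$ is enough. We change to primitive variables after the limit has been taken, when $h$ is explicit.

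Two further changes shorten the proof. We take the second moment of the blob about $z^\epsilon(t)$ instead of its center of mass, so one differential inequality replaces two. We also obtain compactness directly from the Arzel\`a-Ascoli theorem, so the DiPerna-Majda theory, the Lions-Aubin lemma and the Calder\'on-Zygmund inequality are not needed.

The individual tools are known. The use of a second moment, from which the self-interaction of the blob drops out, is due to Marchioro and Pulvirenti \cite{MP83}, and Bjorland adapted it to log-Lipschitz fields. He also uses Fubini's theorem to move $K$ onto a bounded factor. Ceci and Seis \cite{CS} measure concentration by the moment about the point vortex, viewed as a Wasserstein distance, and bound it by way of the center of mass. Our differential inequality is a mean square version of the one used in \cite{MP91} for the distance from a fluid particle to the vortex. Lemma \ref{kernel} is a form of the classical log-Lipschitz estimate \cite{MB,MPbook}. A velocity formulation is derived from the vorticity formulation in \cite{ILN} for a fixed vortex and in \cite{LM} for a moving one. We prove below all that we need of these tools.

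We close with two remarks. First, a vortex of strength $\gamma\in\R$ is treated in the same way: $h^\epsilon$, $h$ and the Dirac mass acquire a factor $\gamma$, and $A+1$ becomes $A+|\gamma|$. Second, a diagonal argument in $T$ produces a global solution of (\ref{vw}), so the whole family converges whenever that solution is unique. This is so if $\omega_0$ has compact support and is constant near $z_0$ \cite[Theorem~1.4]{LM}; see \cite{Meyer} for a weaker condition.

\section{The Approximate Sequence and Its Limit}\label{candidate}

\subsection{Bounds for the Biot-Savart Kernel}

\begin{lemma}\label{kernel}
If $f\in L^1\cap L^\infty(\R^2)$, $a,b\in\R^2$ and $0<\eta\leq1$, then
\begin{align}
\int|K(x-a)|\,|f(x)|\,dx&\leq\|f\|,\label{K1}\\
\int|K(x-a)-K(x-b)|\,|f(x)|\,dx&\leq\|f\|\left(3\eta+|a-b|\log\frac e\eta\right).\label{K2}
\end{align}
\end{lemma}

\begin{proof}
We have $\int_{B_\eta}|K|\,dx=\eta$, and $|K|\leq1/(2\pi\eta)$ outside $B_\eta$. With $\eta=1$ this gives (\ref{K1}). It also shows that each of $|K(x-a)|$ and $|K(x-b)|$ has integral at most $3\eta/2$ over $D=B_\eta(a)\cup B_\eta(b)$, so $D$ contributes at most $3\eta\|f\|$ to (\ref{K2}). Outside $D$ use
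\begin{align}
|K(x-a)-K(x-b)|=\frac{|a-b|}{2\pi|x-a||x-b|}\leq\frac{|a-b|}{4\pi}\left(\frac1{|x-a|^2}+\frac1{|x-b|^2}\right)\notag
\end{align}
and, for $c=a$ and $c=b$,
\[
\int_{|x-c|\geq\eta}\frac{|f(x)|}{|x-c|^2}\,dx\leq2\pi\|f\|_{L^\infty}\log\frac1\eta+\|f\|_{L^1}\leq2\pi\|f\|\log\frac e\eta.\qedhere
\]
\end{proof}

\subsection{Equicontinuity of the Ambient Velocity}

Let $\psi(x,t)$ be $C^1$ and bounded together with its first derivatives. Differentiating $\int\psi\,\omega^\epsilon\,dx=\int\psi(X^\epsilon_t(a),t)\,\omega_0(a)\,da$ gives
\begin{align}
\frac d{dt}\int\psi\,\omega^\epsilon\,dx=\int(\psi_t+v^\epsilon\cdot\nabla\psi)\,\omega^\epsilon\,dx.\label{transporteps}
\end{align}

\begin{proof}[Proof of Lemma \ref{approx}]
Items (i) and (ii) follow from Lemma \ref{kernel} with $f=\omega^\epsilon(t)$. For (iii), Fubini's theorem and (\ref{K1}) give
\begin{align}
\int|v^\epsilon||\omega^\epsilon|\,dx\leq\int|w^\epsilon(y)|\int|K(x-y)||\omega^\epsilon(x)|\,dx\,dy\leq(A+1)A.\notag
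\end{align}
Since $K$ is odd, $\int g\,u^\epsilon\,dx=-\int(K\ast g)\,\omega^\epsilon\,dx$. By (\ref{K1}) the smooth field $K\ast g$ is bounded, and its derivative in any unit direction is at most $\|\nabla g\|$ in length. So (\ref{transporteps}), applied to the components of $K\ast g$, yields (iii).

Equicontinuity in $x$ follows from (ii). For equicontinuity in $t$, let $g_\eta\geq0$ be a smooth function of unit mass supported in $B_\eta$. By (ii), $|u^\epsilon-g_\eta\ast u^\epsilon|\leq A\eta(4-\log\eta)$. Applying (iii) to $g_\eta(x-\cdot)$ we get
\begin{align}
|u^\epsilon(x,t)-u^\epsilon(x,s)|\leq2A\eta(4-\log\eta)+A(A+1)\|\nabla g_\eta\|\,|t-s|.\notag
\end{align}
The right hand side does not depend on $x$ or $\epsilon$, and is made small by choosing first $\eta$ and then $|t-s|$.
\end{proof}

\subsection{The Limiting Velocity and Path}\label{limit}

By Lemma \ref{approx} and the bound $|\dot z^\epsilon|\leq A$, the Arzel\`a-Ascoli theorem gives a subsequence along which $u^\epsilon\to u$ uniformly on compact subsets of $\R^2\times[0,T]$ and $z^\epsilon\to z$ uniformly on $[0,T]$. We keep this subsequence from now on. The limit $u$ is bounded, continuous and divergence free, and $u(0)=K\ast\omega_0$. Passing to the limit in (\ref{zeps}) shows that $z$ is $C^1$, with
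\begin{align}
\dot z(t)=u(z(t),t),\qquad z(0)=z_0.\notag
\end{align}

Item (iii) of Lemma \ref{approx} also holds for $u$. Apply it to $g=\rho\varphi$ with $\rho,\varphi\in C_c^\infty(\R^2)$. Since $H^3(\R^2)\subset W^{1,\infty}(\R^2)$, we have $\|\nabla(\rho\varphi)\|\leq C_\rho\|\varphi\|_{H^3}$, and therefore
\begin{align}
\|\rho u(t)-\rho u(s)\|_{H^{-3}}\leq C_\rho A(A+1)|t-s|.\notag
\end{align}
Thus items (i) and (iii) of Definition \ref{weakdef} hold.

For each $t$, the functions $\omega^\epsilon(t)=\curl u^\epsilon(t)$ converge as distributions to $\omega(t)=\curl u(t)$. Because $\|\omega^\epsilon(t)\|=A$, it follows that $\|\omega(t)\|\leq A$ and
\begin{align}
\int f\,\omega^\epsilon(t)\,dx\to\int f\,\omega(t)\,dx\qquad\text{for all }f\in L^1(\R^2),\ t\in[0,T].\label{weakstar}
\end{align}
For any $R$, the kernel $K$ is the sum of the integrable function $K\chi_{B_R}$ and a function bounded by $1/R$. Hence (\ref{weakstar}) implies $|u-K\ast\omega|\leq2A/R$, that is, $u=K\ast\omega$.

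\section{Estimate for a Single Vorticity Moment}\label{moment}

Define
\begin{align}
W_\epsilon(t)^2=\int|x-z^\epsilon(t)|^2\delta^\epsilon(x,t)\,dx=\int|X^\epsilon_t(a)-z^\epsilon(t)|^2\delta_0^\epsilon(a)\,da.\notag
\end{align}
Assumption (\ref{assumption}) says that $W_\epsilon(0)\to0$.

\begin{lemma}\label{concentration}
For all sufficiently small $\epsilon$,
\begin{align}
\sup_{t\in[0,T]}W_\epsilon(t)\leq e^4\,W_\epsilon(0)^{\exp(-AT)}.\label{Wbound}
\end{align}
\end{lemma}

\begin{proof}
Fix $\epsilon$ so small that the right hand side of (\ref{Wbound}) is less than $1$, and write $W=W_\epsilon$. Then $W(0)<1$. Since $v^\epsilon$ is bounded and continuous, $W^2$ is finite and $C^1$, and we may differentiate under the integral in $a$. Also $W>0$, because $\delta^\epsilon(t)$ is a density. We find
\begin{align}
WW'={}&\int(x-z^\epsilon)\cdot\big(u^\epsilon(x)-u^\epsilon(z^\epsilon)\big)\,\delta^\epsilon(x)\,dx\notag\\
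&+\iint(x-z^\epsilon)\cdot K(x-y)\,\delta^\epsilon(x)\delta^\epsilon(y)\,dy\,dx.\notag
\end{align}
The double integral converges absolutely by (\ref{K1}). Exchanging $x$ and $y$ and averaging replaces its kernel by $\frac12(x-y)\cdot K(x-y)=0$, so it vanishes. For the first integral we use Lemma \ref{approx}(ii) and $\int|x-z^\epsilon|\,\delta^\epsilon\,dx\leq W$. This gives
\begin{align}
W'\leq A\left(3\eta+W\log\frac e\eta\right)\qquad\text{for all }\eta\in(0,1].\notag
\end{align}
As long as $W\leq1$ we may take $\eta=W$, which gives $W'\leq AW(4-\log W)$. Equivalently, $e^{At}(4-\log W)$ is nondecreasing. Hence
\begin{align}
4-\log W(t)\geq e^{-AT}\log\frac1{W(0)},\qquad\text{so}\qquad W(t)\leq e^4\,W(0)^{\exp(-AT)}<1.\notag
\end{align}
Therefore $W$ cannot reach $1$ on $[0,T]$, and the bound holds on the whole interval.
\end{proof}

\section{Two Technical Lemmas}\label{technical}

The first lemma turns concentration of the blob into strong convergence of its velocity to $h(x,t)=K(x-z(t))$. It is a second use of (\ref{K2}).

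\begin{lemma}\label{hconv}
For every $R>0$, $\ \sup_{t\in[0,T]}\int_{B_R}|h^\epsilon-h|\,dx\to0$.
\end{lemma}

\begin{proof}
Since $\delta^\epsilon(t)$ is a probability density, (\ref{K2}) with $f=\chi_{B_R}$ gives
\begin{align}
\int_{B_R}|h^\epsilon-h|\,dx&\leq\int\delta^\epsilon(y,t)\int_{B_R}|K(x-y)-K(x-z(t))|\,dx\,dy\notag\\
&\leq(1+\pi R^2)\left(3\eta+\big(W_\epsilon(t)+|z^\epsilon(t)-z(t)|\big)\log\frac e\eta\right).\notag
\end{align}
Take the supremum over $t$, let $\epsilon\to0$ using Lemma \ref{concentration}, and then let $\eta\to0$.
\end{proof}

The second lemma is the weak form of a classical vector identity. It links the vorticity and velocity formulations.

\begin{lemma}\label{identity}
Let $V$ be a continuous divergence free field on an open set $U\subset\R^2$ with $\curl V\in L^\infty(U)$. If $\psi$ is smooth and $\Phi=\nabla^\perp\psi$ has compact support in $U$, then
\begin{align}
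\int_U\nabla\Phi:V\otimes V\,dx=-\int_U(V\cdot\nabla\psi)\curl V\,dx.\notag
\end{align}
\end{lemma}

\begin{proof}
For smooth $V$ we have $\nabla\cdot(V\otimes V)=\frac12\nabla|V|^2+V^\perp\curl V$. Multiply by $\Phi$ and integrate, using $\nabla\cdot\Phi=0$ and $\Phi\cdot V^\perp=V\cdot\nabla\psi$. In general, apply this to the mollifications of $V$. On the support of $\Phi$ they converge uniformly to $V$, and their curls converge in $L^1$ to $\curl V$.
\end{proof}

\section{The Limit Is a Weak Solution}\label{existence}

In view of Subsection \ref{limit}, two parts of Theorem \ref{main} remain to be proved: the transport equation in (\ref{vw}) and the identity (\ref{weak}). Put $v=u+h$.

\subsection{The Equation for the Vorticity}

{\bf Claim:} For every smooth $\psi$ with compact support in $\R^2\times[0,T]$,
\begin{align}
\int_0^T\!\!\int(\psi_t+v\cdot\nabla\psi)\,\omega\,dx\,dt=\left[\int\psi\,\omega\,dx\right]_{t=0}^{t=T}.\label{transport}
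\end{align}

Let $\psi$ be supported in $B_R\times[0,T]$ and integrate (\ref{transporteps}) over $[0,T]$. Replacing $v^\epsilon$ by $v$ makes an error of at most
\begin{align}
A\,\|\nabla\psi\|_{L^\infty}\int_0^T\!\!\int_{B_R}|u^\epsilon-u|+|h^\epsilon-h|\,dx\,dt,\notag
\end{align}
which tends to zero by Subsection \ref{limit} and Lemma \ref{hconv}. The functions $\psi$ and $\psi_t+v\cdot\nabla\psi$ are bounded in $L^1(\R^2)$ uniformly in $t$. So (\ref{weakstar}) and dominated convergence in $t$ give (\ref{transport}).

\subsection{The Equation in Primitive Variables}

{\bf Claim:} Identity (\ref{weak}) holds for every $\Phi$ allowed in Definition \ref{weakdef}.

\medskip
Let $\Phi$ be supported in $B_R\times[0,T]$ and set $\psi(x,t)=\int_{-\infty}^{x_1}\Phi_2(s,x_2,t)\,ds$. Since $\nabla\cdot\Phi=0$, we have $\Phi=\nabla^\perp\psi$. The function $\psi(\cdot,t)$ is constant on the connected set $\R^2\setminus B_R$ and vanishes for $x_1<-R$, so $\psi$ has compact support.

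Fix $t$ and let $U=\R^2\setminus\{z(t)\}$. On $U$ we have $\curl v=\omega$ and $\curl h=0$. Apply Lemma \ref{identity} to $v$ and to $h$, and subtract:
\begin{align}
\int\nabla\Phi:(u\otimes u+h\otimes u+u\otimes h)\,dx=-\int(v\cdot\nabla\psi)\,\omega\,dx.\label{quadratic}
\end{align}
On the whole plane, $\curl v$ is $\omega$ plus the Dirac mass at $z(t)$. Therefore
\begin{align}
\int\Phi\cdot v\,dx=-\int\psi\,\omega\,dx-\psi(z(t),t),\label{linear}
\end{align}
and the same holds with $\Phi_t,\psi_t$ in place of $\Phi,\psi$. Together with (\ref{quadratic}), this shows that the left hand side of (\ref{weak}) equals
\begin{align}
-\int_0^T\!\!\int(\psi_t+v\cdot\nabla\psi)\,\omega\,dx\,dt-\int_0^T\psi_t(z(t),t)\,dt.\notag
\end{align}
Because $\Phi$ vanishes on the path, $\nabla\psi(z(t),t)=0$, and so $\psi_t(z(t),t)=\frac d{dt}\big[\psi(z(t),t)\big]$. By (\ref{transport}) the last display is then equal to
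\begin{align}
-\left[\int\psi\,\omega\,dx+\psi(z(t),t)\right]_{t=0}^{t=T},\notag
\end{align}
which by (\ref{linear}) is the right hand side of (\ref{weak}). This proves the claim and Theorem \ref{main}. \qed

\end{document}
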